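\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{parskip}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtcolorbox{propertybox}{colback=blue!3!white,colframe=blue!45!black,boxrule=0.5pt,arc=2pt}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{restatedA}{Theorem~\ref{thm:exact}}
\newtheorem*{restatedB}{Theorem~\ref{thm:rho}}
\theoremstyle{remark}
\newtheorem{property}{Property}
\newenvironment{claimproof}{\par\noindent\textit{Proof of Claim:}\space}{\hfill$\blacksquare$\par}

\title{\textbf{Recoloring degenerate graphs in linearly many steps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

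\begin{document}
\maketitle

\begin{abstract}
We prove two results on transforming one proper coloring of a $d$-degenerate graph into another by changing the color of one vertex at a time. Bousquet and Perarnau [European J. Combin. 2016] showed that with $2d+2$ colors, $O(n)$ steps suffice for an $n$-vertex graph. Bousquet and Heinrich [J. Combin. Theory Ser. B 2022] asked whether the coefficient $2$ can be replaced by a smaller constant.

We answer this question affirmatively. With $(\rho+\epsilon)d+O_\epsilon(1)$ colors, $8n/\epsilon$ steps suffice, where $\rho=1.763\ldots$ is the solution of $\rho\ln\rho=1$. We also obtain a linear bound with $2d+1$ colors for every $d\ge2$. This proves the case $d=2$ of the conjecture of Bartier et al.\ that $d+3$ colors are enough. Both results hold for list coloring.
\end{abstract}

\textbf{Brief History and Declaration of AI Assistance:}
This work began as an attempt to apply the method of Adak et al.~\cite{Adak} outside flexible list coloring. The proofs and the text were produced by an AI system.

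\section{Introduction}\label{intro}

A coloring of the vertices of a graph is \emph{proper} if the two ends of every edge have different colors. When a proper coloring describes a system that is in use, such as an assignment of radio frequencies, it may be impossible to replace it all at once. One then changes a single vertex at a time and keeps the coloring proper throughout. The study of such transformations is known as \emph{graph recoloring}. They are also the steps of the Glauber dynamics, the standard Markov chain for sampling colorings~\cite{DFFV}.

This paper gives two bounds on the number of steps needed in a degenerate graph. We begin with the definitions. Graphs are finite and simple, and $n$ is always the number of vertices.

Let $L$ assign a list $L(v)$ of colors to each vertex $v$ of a graph $G$. By an \emph{$L$-coloring} we mean a proper coloring in which each vertex has a color from its list. The \emph{recoloring graph} $\mathcal R_L(G)$ has the $L$-colorings as its vertices, two of them being adjacent when they differ at exactly one vertex of $G$. A walk in $\mathcal R_L(G)$ is a \emph{recoloring sequence}. If every list is $\{1,\dots,k\}$, we write $\mathcal R_k(G)$. For a given class of graphs, there are two basic questions:
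\begin{itemize}
\item For which $k$ is $\mathcal R_k(G)$ connected?
\item For which $k$ is its diameter linear in $n$?
\end{itemize}
A linear diameter is the best one can ask for, since two colorings may differ at every vertex.

A graph is \emph{$d$-degenerate} if its vertices can be listed as $v_1,\dots,v_n$ so that each has at most $d$ neighbors earlier in the list. We call these neighbors its \emph{parents}. For $d$-degenerate graphs the first question is settled: $\mathcal R_k(G)$ is connected whenever $k\ge d+2$~\cite{CHJ,DFFV}, and $K_{d+1}$ shows that $d+1$ colors are not enough. Cereceda~\cite{Cereceda} conjectured that the diameter is then $O(n^2)$. Bousquet and Heinrich~\cite{BH} proved the bound $O(n^{d+1})$ for $k\ge d+2$, and the bound $O(n^2)$ for $k\ge\frac32(d+1)$.

As for the second question, the diameter can be quadratic when $k=d+2$~\cite{BJLPP}, while Bousquet and Perarnau~\cite{BP} proved that it is at most $(d+1)n$ when $k\ge2d+2$. Bartier, Bousquet, Feghali, Heinrich, Moore and Pierron~\cite{Bartier} conjectured that it is linear for all $k\ge d+3$. Cranston, Wang and Yu~\cite{CWY} list this conjecture as open for every $d\ge2$.

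To our knowledge, the threshold $2d+2$ has been lowered only in special classes. Five colors give a linear diameter for three classes of $2$-degenerate graphs: those of treewidth two~\cite{BBH}, planar graphs of girth at least six~\cite{Bartier}, and graphs of maximum average degree less than $3-\epsilon$~\cite{CWY}. Wang and Lu~\cite{WL} showed that $2d+1$ colors suffice for chordal $d$-degenerate graphs and for graphs of treewidth $d$. Our first result requires nothing beyond degeneracy.

\begin{theorem}\label{thm:exact}
Let $d\ge2$. If $G$ is $d$-degenerate and all lists of $L$ have size at least $2d+1$, then
\[
\diam\mathcal R_L(G)\le216\,d^2n.
\]
\end{theorem}

For $d=2$ we have $2d+1=d+3$, so Theorem~\ref{thm:exact} proves the conjecture of Bartier et al.\ for $2$-degenerate graphs. The assumption $d\ge2$ is needed, because the $3$-recoloring graph of a path has quadratic diameter~\cite{BJLPP}.

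Bousquet and Heinrich~\cite[Section 1]{BH} asked whether there are constants $\alpha<2$ and $\beta$ such that $\diam\mathcal R_k(G)\le C_d\,n$ whenever $G$ is $d$-degenerate and $k\ge\alpha d+\beta$. Our second result shows that there are, and that $C_d$ need not depend on $d$. Let $\rho=1.7632\ldots$ be the solution of $\rho\ln\rho=1$.

\begin{theorem}\label{thm:rho}
For every $\epsilon\in(0,\frac12]$ there is a constant $\beta$ such that the following holds for all $d$. If $G$ is $d$-degenerate and all lists of $L$ have size at least $(\rho+\epsilon)d+\beta$, then
\[
\diam\mathcal R_L(G)\le\frac{8n}{\epsilon}.
\]
\end{theorem}

Theorem~\ref{thm:rho} uses fewer colors than Theorem~\ref{thm:exact} only when $d$ is large, so neither result contains the other. The constant $\rho$ also occurs in work of Dyer and Frieze~\cite{DF} on the Glauber dynamics, but we do not use their results.

Let us explain where the coefficient $2$ comes from. The argument of~\cite{BP} adds the vertices in order. Each new vertex looks ahead at the moves of its parents and picks a color that will stay free for long, as in Belady's rule for paging~\cite{Belady}. It then moves about once for every $k-d-1$ moves of its parents; see~\cite{CCC} for a sharp form of this statement. This rate cannot be improved against arbitrary parents. For example, they may hold $d$ consecutive colors modulo $k$, with the rearmost one repeatedly jumping to the front. The induction therefore closes only if $k-d-1>d$.

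We get past this point with an idea that Adak et al.~\cite[Theorem 3]{Adak} used to go below list size $2d$ in flexible list coloring. They build a random coloring along the degeneracy ordering, and require that each color other than the requested one has conditional probability at most $1/M$, given all earlier choices. The parents of a vertex then cannot reliably hit a small set of colors. This yields a recursion with factor $1-1/M$ per parent, which verifies the cut condition of a flow problem.

In the proof of Theorem~\ref{thm:rho}, we impose the same bound at every moment of a random recoloring sequence. The flow problem becomes a problem of covering time by intervals, and its dual ranges over time windows that may depend on the random choices. The proof of Theorem~\ref{thm:exact} needs only the randomness of the last parent. Both proofs average over pairwise disjoint options, as does~\cite[Theorem 2]{Adak}.

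Our proofs bound the \emph{expected} number of times each vertex is recolored, whereas the linear bounds cited above hold for every vertex in one sequence. The following questions remain open:
\begin{itemize}
\item Does Theorem~\ref{thm:rho} hold with $1$ in place of $\rho$?
\item Do six colors give a linear diameter for $3$-degenerate graphs, as conjectured in~\cite{Bartier}?
\item In Theorems~\ref{thm:exact} and~\ref{thm:rho}, is there always a sequence that recolors every vertex a bounded number of times?
\end{itemize}

Finally, we note that fewer colors are known to suffice under stronger sparsity assumptions. See~\cite{DvF} for linear bounds in planar graphs, and~\cite{Feghali,ZL} for nearly linear bounds in terms of the maximum average degree.

\section{Extending a recoloring sequence by one vertex}\label{sec:setup}

This section sets up the notation for both proofs. Fix a $d$-degenerate graph $G$ with its ordering $v_1,\dots,v_n$, and two $L$-colorings $\varphi$ and $\psi$. Let $k\ge d+2$ be the list size under consideration. By deleting colors other than $\varphi(v)$ and $\psi(v)$, we may assume that $|L(v)|=k$ for every $v$.

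A \emph{schedule} is a function $f$ from $\mathbb R$ to colors that is constant on each of finitely many intervals $(-\infty,x_1),[x_1,x_2),\dots,[x_m,\infty)$, with different values on consecutive intervals. At each time $x_j$ the schedule \emph{moves}: it \emph{releases} one color and \emph{takes} another. We write $|f|=m$ for the number of moves.

We choose schedules $f_1,\dots,f_n$ for the vertices in order. Given $f_1,\dots,f_{i-1}$, a schedule $f_i$ with values in $L(v_i)$ is \emph{admissible} if
\begin{enumerate}[label=(S\arabic*)]
\item $f_i(t)=\varphi(v_i)$ for $t<-i$, and $f_i(t)=\psi(v_i)$ for $t\ge i$;
\item $f_i(t)\ne f_j(t)$ for every parent $v_j$ of $v_i$ and every $t$;
\item $f_i$ never moves at the same time as one of $f_1,\dots,f_{i-1}$.
\end{enumerate}
If all the schedules are admissible, then performing their moves in order of time gives a recoloring sequence from $\varphi$ to $\psi$ of length $\sum_i|f_i|$. Hence, to prove $\diam\mathcal R_L(G)\le Tn$, it is enough to choose admissible schedules at random so that $\E|f_i|\le T$ for every $i$.

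Suppose that admissible $f_1,\dots,f_{i-1}$ have been chosen. Let $t_1<\dots<t_N$ be the times at which parents of $v_i$ move, and call the move at time $t_p$ \emph{move $p$}. By (S1), these times lie in $(-i,i)$. Put $t_0=-i$ and $t_{N+1}=i$. For $0\le p\le N$, \emph{phase $p$} is the interval $[t_p,t_{p+1})$, and $A_p$ is the set of colors of $L(v_i)$ that no parent holds in that phase. Let
\[
B_0=A_0\qquad\text{and}\qquad B_p=A_{p-1}\cap A_p\quad(1\le p\le N).
\]
Only one parent moves at a time, so
\begin{equation}\label{eq:B}
|A_p\setminus B_p|\le1\qquad\text{and}\qquad|B_p|\ge k-d-1.
\end{equation}

A \emph{track} is a sequence $(c_0,\dots,c_N)$ with $c_p\in B_p$ for all $p$. It \emph{switches} at step $p$ if $c_p\ne c_{p-1}$. Two tracks are \emph{disjoint} if they differ in every coordinate.

Tracks are turned into schedules as follows. For $1\le p\le N$, fix a time $s_p\in(t_{p-1},t_p)$ at which none of $f_1,\dots,f_{i-1}$ moves. Put $s_0=-i$ and $s_{N+1}=i$. The \emph{schedule of a track} has value $c_p$ on $[s_p,s_{p+1})$ for $0\le p\le N$, and is given by (S1) elsewhere. The interval $[s_p,s_{p+1})$ meets no phases other than $p-1$ and $p$, and $\varphi$ and $\psi$ are proper. So this schedule is admissible. Its moves are the switches of the track, together with at most two moves at times $\pm i$. The schedules of disjoint tracks have different colors at every time in $[-i,i)$.

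In both proofs, $f_i$ is drawn from finitely many such schedules. All other choices are made by fixed rules, so that they are functions of $f_1,\dots,f_{i-1}$. In particular, the probability space is finite.

\section{Linear recoloring with list size $2d+1$}\label{sec:exact}

With $k=2d+1$, the look-ahead rule makes one move for every $d$ moves of the parents. It therefore suffices to save a small fixed proportion of the moves.

\begin{restatedA}[restated]
Let $d\ge2$. If $G$ is $d$-degenerate and all lists of $L$ have size at least $2d+1$, then
\[
\diam\mathcal R_L(G)\le216\,d^2n.
\]
\end{restatedA}

\begin{proof}
Let $k=2d+1$ and $T=216d^2$. Given $f_1,\dots,f_{i-1}$, we construct $d$ \emph{lazy} tracks and one \emph{greedy} track for $v_i$. The lazy tracks make $v_i$ unpredictable, and the greedy track profits from the unpredictability of its last parent.

The lazy tracks start at $d$ distinct colors of $A_0$. At step $p$, each of them keeps its color unless move $p$ takes that color. This affects at most one track, which then switches to a color of $B_p$ not used by the other $d-1$ tracks. Such a color exists since $|B_p|\ge d$ by~\eqref{eq:B}. Thus the lazy tracks are pairwise disjoint, and no two of them switch at the same step.

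List the switches of all the lazy tracks together, in order. Call a switch \emph{chained} if it takes the color released by the preceding switch in this list. Let $h_i$ be the number of chained switches.

\begin{claim}\label{clm:lazy}
The lazy tracks make at most $N-h_i$ switches in total.
\end{claim}
\begin{claimproof}
A color released by a switch at step $p$ is taken by move $p$, so it does not belong to $B_{p+1}$. Hence, if there is a chained switch at step $q$, then $q\ge2$ and there is no switch at step $q-1$. So at least $h_i$ of the $N$ steps have no switch.
\end{claimproof}

Next we define the greedy track. If $N=0$, take any track and put $C=0$. Otherwise put $p_0=1$, and let $p_j$ be the least $p>p_{j-1}$ such that
\[
B_{p_{j-1}}\cap B_{p_{j-1}+1}\cap\dots\cap B_p=\emptyset,
\]
for as long as such a $p$ exists. Let $p_C$ be the last index obtained. The greedy track has $c_0=c_1$, and is constant on each of the sets $\{p_{j-1},\dots,p_j-1\}$ and on $\{p_C,\dots,N\}$. It makes at most $C$ switches.

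For $1\le j\le C$, the phases $p_{j-1},\dots,p_j-1$ form a \emph{block}, and the \emph{moves of the block} are $p_{j-1},\dots,p_j$. Each of the $2d+1$ colors of $L(v_i)$ is either held by a parent just before the first of these moves, or taken by one of them. The parents hold at most $d$ colors at a time. So a block has at least $d+1$ moves, that is, at least $d$ phases.

Call a block \emph{tight} if it has exactly $d$ phases. Call a phase \emph{loose} if it lies in no tight block, and let $\Lambda$ be the number of loose phases. A block with $\ell>d$ phases satisfies $\ell-d\ge\ell/(d+1)$. There are $N+1$ phases in all, and so
\begin{equation}\label{eq:greedy}
N+1-dC\ge\frac{\Lambda}{d+1}.
\end{equation}

\begin{claim}\label{clm:loose}
The following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A phase in which the parents do not hold $d$ distinct colors of $L(v_i)$ is loose.
\item If move $p+1$ takes the color released by move $p$, then phase $p$ is loose.
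\item If moves $p+2$ and $p+3$ take the colors released by moves $p$ and $p+1$, respectively, then phase $p+1$ is loose.
\end{enumerate}
\end{claim}
\begin{claimproof}
For a tight block, the count above holds with equality. So just before its first move the parents hold $d$ distinct colors of $L(v_i)$, and its $d+1$ moves take the other $d+1$ colors, once each. This gives (a). It also shows that no move of a tight block takes a color released by an earlier move of that block.

A block containing phase $p$ has moves $p$ and $p+1$, which gives (b). Since $d\ge2$, a block containing phase $p+1$ also contains phase $p$ or phase $p+2$. It therefore has both moves $p$ and $p+2$, or both moves $p+1$ and $p+3$. This gives (c).
\end{claimproof}

We choose the greedy track with probability $\frac12$ and each lazy track with probability $\frac1{2d}$, and let $f_i$ be the schedule of the chosen track. We show by induction on $i$ that the following holds.

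\begin{propertybox}
\begin{property}\label{prop:exact}
$\displaystyle\E\Bigl[\,|f_i|+\frac{h_i}{2d}\,\Bigr]\le T$.
\end{property}
\end{propertybox}

By Claim~\ref{clm:lazy}, the expectation of $|f_i|$ given $f_1,\dots,f_{i-1}$ is at most $2+\frac{N-h_i}{2d}+\frac C2$. Using~\eqref{eq:greedy} and $\frac1{2d}\le\frac14$, we obtain
\begin{equation}\label{eq:step}
\E\Bigl[\,|f_i|+\frac{h_i}{2d}\,\Bigr]\le\frac94+\frac{\E N}{d}-\frac{\E\Lambda}{2d(d+1)}.
\end{equation}
If $v_i$ has fewer than $d$ parents, then $\E N\le(d-1)T$, and the right hand side is at most $T$. This includes the case $i=1$.

Assume from now on that $v_i$ has exactly $d$ parents. Let $v_j$ be the last of them. Call the other $d-1$ parents and their moves \emph{old}, and let $N'$ be the number of old moves, so that $N=N'+|f_j|$.

Fix an outcome of $f_1,\dots,f_{j-1}$. This determines the schedules of the old parents, the schedules $g_1,\dots,g_d$ of the lazy tracks of $v_j$, and the number $h_j$. Each choice $f_j=g_a$ then determines the phases of $v_i$. Let $\Lambda_a$ be the number of loose phases for this choice.

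\begin{claim}\label{clm:many}
$N'\le4+3h_j+6(\Lambda_1+\dots+\Lambda_d)$.
\end{claim}
\begin{claimproof}
An \emph{event} is an old move or a switch of one of $g_1,\dots,g_d$. The events occur at distinct times in $(-j,j)$. Say that $g_a$ \emph{sees} an event if it is an old move or a switch of $g_a$. When $f_j=g_a$, the moves made by the parents of $v_i$ in $(-j,j)$ are exactly the events seen by $g_a$.

All but at most four old moves appear as $e_1$ in a sequence $e_0,e_1,e_2,e_3,e_4$ of five consecutive events. Consider such an old move. Let $I\subset(-j,j)$ be an open interval that contains these five events and no others. We show that one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item one of $e_2,e_3,e_4$ is a chained switch;
\item for some choice $f_j=g_a$, a loose phase meets $I$.
\end{enumerate}

Suppose that both fail. The schedules $g_1,\dots,g_d$ have distinct colors throughout $I$. So by Claim~\ref{clm:loose}(a), at every time in $I$ the old parents and $g_1,\dots,g_d$ together hold $2d-1$ distinct colors of $L(v_i)$. Exactly two colors of $L(v_i)$ are unused. Each event takes an unused color, and the color it releases becomes unused.

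No event $e_{x+1}$ takes the color released by $e_x$. Indeed, if both events were switches, this would give (A). Otherwise some $g_a$ sees both, and Claim~\ref{clm:loose}(b) would give (B). It follows that the two unused colors after $e_{x+1}$ are those released by $e_x$ and $e_{x+1}$. Therefore,
\[
e_{x+2}\text{ takes the color released by }e_x\qquad(x=0,1,2).
\]
This has three consequences.
\begin{enumerate}[label=(\roman*)]
\item No $g_a$ sees four consecutive events in $I$, by Claim~\ref{clm:loose}(c).
\item No $g_a$ sees $e_x$ and $e_{x+2}$ without seeing $e_{x+1}$, by Claim~\ref{clm:loose}(b).
\item The events $e_0$ and $e_2$ are not both switches, as $e_2$ would then be chained.
\end{enumerate}

Suppose that $e_2$ is old. By (i) applied to $e_1,\dots,e_4$, the events $e_3$ and $e_4$ are switches of two different schedules. The schedule that makes $e_4$ sees $e_2$ and $e_4$ but not $e_3$, contrary to (ii).

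So $e_2$ is a switch, say of $g_a$. By (iii), $e_0$ is old. By (i) applied to $e_0,\dots,e_3$, the event $e_3$ is a switch of some $g_b$ with $b\ne a$. Now $g_b$ sees $e_1$ and $e_3$ but not $e_2$, again contrary to (ii). This proves that (A) or (B) holds.

It remains to count. A chained switch serves in (A) for at most three choices of $e_1$. Now fix $a$ and a phase $[t_p,t_{p+1})$ for the choice $f_j=g_a$, and suppose that this phase meets $I$. No old move lies in its interior. Hence $e_1$ is one of the last four old moves at or before $t_p$, or one of the first two old moves at or after $t_{p+1}$. So each loose phase serves in (B) for at most six choices of $e_1$.
\end{claimproof}

Given $f_1,\dots,f_{j-1}$, each $g_a$ is chosen with probability at least $\frac1{2d}$. Claim~\ref{clm:many} therefore gives
\[
\E\Lambda\ge\frac{\E N'-4-3\E h_j}{12d}.
\]
Put $\gamma=\frac1{24d^2(d+1)}$, and note that $4\gamma\le\frac34$ and $3\gamma\le\frac1{2d^2}$. Substituting in~\eqref{eq:step} and using Property~\ref{prop:exact} at the parents of $v_i$, we get
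\begin{align*}
\E\Bigl[\,|f_i|+\frac{h_i}{2d}\,\Bigr]
&\le3+\Bigl(\frac1d-\gamma\Bigr)\E N'+\frac1d\,\E\Bigl[\,|f_j|+\frac{h_j}{2d}\,\Bigr]\\
&\le3+\Bigl(\frac1d-\gamma\Bigr)(d-1)T+\frac Td\\
&=T+3-\frac{9(d-1)}{d+1}\;\le\;T,
\end{align*}
where the last inequality uses $d\ge2$. Thus Property~\ref{prop:exact} holds for all $i$. In particular $\E|f_i|\le T$ for all $i$, and the theorem follows.
\end{proof}

\section{Linear recoloring with smaller lists}\label{sec:rho}

For large $d$, we can use the randomness of a constant fraction of the parents, and this lowers the coefficient of $d$.

\begin{restatedB}[restated]
For every $\epsilon\in(0,\frac12]$ there is a constant $\beta$ such that the following holds for all $d$. If $G$ is $d$-degenerate and all lists of $L$ have size at least $(\rho+\epsilon)d+\beta$, then
\[
\diam\mathcal R_L(G)\le\frac{8n}{\epsilon}.
\]
\end{restatedB}

\begin{proof}
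It suffices to find $d_0=d_0(\epsilon)$ such that the bound holds for all $d\ge d_0$ with list size $k=\lceil(\rho+\epsilon)d\rceil$. Indeed, a $d$-degenerate graph with $d<d_0$ is also $d_0$-degenerate, so we may then take $\beta=(\rho+\epsilon)d_0$.

Let $d$ be large, and set
\[
\mu=\frac{\rho}{1+\rho}=0.638\ldots,\qquad M=\Bigl\lceil\Bigl(\mu+\frac\epsilon2\Bigr)d\Bigr\rceil,\qquad T=\frac8\epsilon.
\]
Since $\mu<\rho-1$ and $\mu+\frac14<1$, we may assume that
\begin{equation}\label{eq:M}
M\le k-d-1\qquad\text{and}\qquad M\le d.
\end{equation}

The rule for choosing $f_i$ is as follows. By~\eqref{eq:B} and~\eqref{eq:M}, there exist $M$ pairwise disjoint tracks. Take such a family with the smallest total number of switches, and denote this number by $W$. Pick one of the $M$ tracks uniformly at random, and let $f_i$ be its schedule. We show that every $f_i$ has the following two properties.

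\begin{propertybox}
\begin{property}\label{prop:spread}
For every outcome of $f_1,\dots,f_{i-1}$, every $t\in[-i,i)$ and every color $c$,
\[
\Pr[f_i(t)=c\mid f_1,\dots,f_{i-1}]\le\frac1M.
\]
\end{property}
\begin{property}\label{prop:cost}
$\E|f_i|\le T$.
\end{property}
\end{propertybox}

Property~\ref{prop:spread} is the analogue of the conditional bound in~\cite{Adak}, and it holds because the tracks are disjoint. We prove Property~\ref{prop:cost} by induction. Fix $i$, and assume that it holds for all earlier vertices. We have
\begin{equation}\label{eq:W}
\E|f_i|\le2+\frac{\E W}{M},
\end{equation}
so the task is to bound $\E W$. We first pass to a dual problem.

Let $g_1,\dots,g_d$ be the schedules of the parents of $v_i$, in the order in which they were chosen. If there are fewer than $d$ parents, pad this list at the front with constant schedules whose value is not in $L(v_i)$. A \emph{window} is a nonempty interval $J=(x,y]$. Let $N_a(J)$ be the number of moves of $g_a$ in $J$, so that $g_a$ has at most $1+N_a(J)$ values on $J$. For $0\le j\le d$, let
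\[
S_j(J)=L(v_i)\setminus\bigl(g_1(J)\cup\dots\cup g_j(J)\bigr)\qquad\text{and}\qquad X_j(J)=|S_j(J)|.
\]
Write $z_+=\max(z,0)$. For a real number $b$, define the \emph{deficit}
\[
D_j(b)=\sup_{\mathcal J}\sum_{J\in\mathcal J}\bigl(b-X_j(J)\bigr)_+,
\]
where $\mathcal J$ ranges over all finite families of pairwise disjoint windows. The deficit is nondecreasing in $b$.

\begin{claim}\label{clm:dual}
$W\le D_d(M+1)$.
\end{claim}
\begin{claimproof}
A \emph{run} consists of a color $c$ and a maximal nonempty set of consecutive indices $p$ with $c\in B_p$. Consider the linear program
\[
\text{minimize }\sum_Rx_R\quad\text{subject to}\quad\sum_{R\ni p}x_R\ge M\ \ (0\le p\le N),\qquad0\le x_R\le1,
\]
which has one variable for each run $R$. It is feasible because $|B_p|\ge M$ for all $p$. Let $z$ be its optimal value. In the incidence matrix of indices and runs, the ones in each column are consecutive. Such a matrix is totally unimodular, so the program and its dual both have integral optimal solutions~\cite[Chapter 19]{Schrijver}.

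An integral primal solution is a family of $z$ runs that covers each index at least $M$ times. Place $M$ tokens on distinct runs of this family that contain $0$, and let the index increase. Whenever the run of a token ends, move the token to an unoccupied run of the family that contains the new index. Distinct runs containing the same index have distinct colors, so the tokens trace $M$ disjoint tracks. A token leaves a run only at its end, so no run receives a token twice. Hence $W\le z-M$.

An integral dual solution gives nonnegative integers $y_0,\dots,y_N$ such that
\[
z=M\sum_py_p-\sum_R\Bigl(\sum_{p\in R}y_p-1\Bigr)_+.
\]
They are not all zero, as $z\ge M$. List the indices as $p_1\le\dots\le p_h$, with each $p$ repeated $y_p$ times. The term subtracted for $R$ is the number of $\ell<h$ such that $R$ contains both $p_\ell$ and $p_{\ell+1}$. Therefore,
\[
z-M=\sum_{\ell=1}^{h-1}\bigl(M-|B_{p_\ell}\cap B_{p_\ell+1}\cap\dots\cap B_{p_{\ell+1}}|\bigr).
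\]
Terms with $p_\ell=p_{\ell+1}$ are at most $0$. For each other term, consider the window $J_\ell=(t_{p_\ell},t_{p_{\ell+1}}]$. We have $S_d(J_\ell)=A_{p_\ell}\cap\dots\cap A_{p_{\ell+1}}$, and the intersection in the sum equals $B_{p_\ell}\cap S_d(J_\ell)$. By~\eqref{eq:B}, it has at least $X_d(J_\ell)-1$ elements. The windows $J_\ell$ are disjoint, so $z-M\le D_d(M+1)$.
\end{claimproof}

For the first parents we use no randomness. Every window $J$ satisfies $X_j(J)\ge k-j-\sum_{a\le j}N_a(J)$. So $D_j(k-j)\le\sum_{a\le j}|g_a|$, and Property~\ref{prop:cost} at the parents gives
\begin{equation}\label{eq:start}
\E D_j(k-j)\le jT.
\end{equation}

The remaining parents are exposed in batches, because the windows in the definition of the deficit may depend on their schedules. Set
\[
m=\lfloor\sqrt d\rfloor,\qquad\lambda=d^{1/3},\qquad q=1-\frac mM,\qquad\delta=md(k+1)e^{-2\lambda^2/m}.
\]
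For large $d$ we have $0<q<1$. The next claim shows that a batch of $m$ parents adds its own moves to the deficit, but multiplies the earlier deficit by $q$.

\begin{claim}\label{clm:batch}
For $0\le j\le d-m$ and every real $b$,
\[
\E D_{j+m}(qb-\lambda)\le q\,\E D_j(b)+(m+\delta)T.
\]
\end{claim}
\begin{claimproof}
For a time $t$ and a set $S\subseteq L(v_i)$, let $H(t,S)$ be the number of $a\in\{j+1,\dots,j+m\}$ with $g_a(t)\in S$. Let $N^*(J)=\sum_{a=j+1}^{j+m}N_a(J)$. If $t\in J$, then $g_a$ has at most $N_a(J)$ values on $J$ other than $g_a(t)$. Hence
\begin{equation}\label{eq:kill}
X_{j+m}(J)\ge X_j(J)-H\bigl(t,S_j(J)\bigr)-N^*(J)\qquad\text{for all }t\in J.
\end{equation}

Let $\mathcal T$ be the set of times at which one of $g_1,\dots,g_j$ moves. If a window $J$ meets $\mathcal T$, call $\min(J\cap\mathcal T)$ its \emph{anchor}. For $t\in\mathcal T$, let $\mathcal S_t$ be the family of sets $S_j(J)$ over all windows $J=(x,y]$ with anchor $t$. For such a window, $g_1,\dots,g_j$ are constant on $(x,t)$. So $S_j(J)$ does not depend on $x$, and it can only shrink as $y$ grows. Thus $\mathcal S_t$ is a chain, and $|\mathcal S_t|\le k+1$. Call $t\in\mathcal T$ \emph{bad} if
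\[
H(t,S)>\frac mM|S|+\lambda\qquad\text{for some }S\in\mathcal S_t,
\]
and let $Z$ be the number of bad times.

We first bound $\E Z$. If none of $g_1,\dots,g_j$ is the schedule of a parent, then $\mathcal T$ is empty and $Z=0$. Otherwise $g_j=f_h$ for some $h$, and we condition on $f_1,\dots,f_h$. This fixes the set $\mathcal T\subseteq[-h,h]$ and the families $\mathcal S_t$.

Let $t\in\mathcal T$ and $S\in\mathcal S_t$. Each $g_a$ in the batch is some $f_{h'}$ with $h'>h$, so Property~\ref{prop:spread} applies to it at time $t$. Given all schedules chosen before $g_a$, the event $g_a(t)\in S$ therefore has probability at most $\min(1,|S|/M)$. So $H(t,S)$ is stochastically dominated by a binomial variable with $m$ trials and this success probability. By Hoeffding's inequality~\cite{Hoeffding}, such a variable exceeds its mean by more than $\lambda$ with probability at most $e^{-2\lambda^2/m}$. Summing over $t$ and $S$, and using $\E|\mathcal T|\le dT$, we obtain
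\begin{equation}\label{eq:bad}
m\,\E Z\le m(k+1)e^{-2\lambda^2/m}\,\E|\mathcal T|\le\delta T.
\end{equation}

Now consider any outcome and any window $J$. Let $\theta(J)=1$ if $J$ has a bad anchor, and $\theta(J)=0$ otherwise. Then some $t\in J$ satisfies
\[
H\bigl(t,S_j(J)\bigr)\le\frac mMX_j(J)+\lambda+m\,\theta(J).
\]
Indeed, $H$ never exceeds $m$, so the anchor will do if there is one. If there is none, then $X_j(J)\ge k-j\ge M$, and any $t\in J$ will do. Together with~\eqref{eq:kill}, this gives
\[
\bigl(qb-\lambda-X_{j+m}(J)\bigr)_+\le q\bigl(b-X_j(J)\bigr)_++N^*(J)+m\,\theta(J).
\]
Disjoint windows share no moves and no anchors. Summing over any family of them, we get
\[
D_{j+m}(qb-\lambda)\le qD_j(b)+\sum_{a=j+1}^{j+m}|g_a|+mZ.
\]
The claim follows by taking expectations, using~\eqref{eq:bad} and Property~\ref{prop:cost} at the parents.
\end{claimproof}

Let $r=\lfloor(1-\mu)d/m\rfloor$ and $j_0=d-rm$. We start from~\eqref{eq:start} with $j=j_0$ and apply Claim~\ref{clm:batch} $r$ times. Since $m(1+q+\dots+q^{r-1})=M(1-q^r)$ and the deficit is nondecreasing in $b$, the result is
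\begin{equation}\label{eq:iterated}
\E D_d\bigl(q^r(k-j_0)-r\lambda\bigr)\le\bigl(M-q^r(M-j_0)+r\delta\bigr)T.
\end{equation}

It remains to estimate the quantities in~\eqref{eq:iterated}. They depend only on $d$ and $\epsilon$, and we let $d\to\infty$ with $\epsilon$ fixed. We have $j_0=\mu d+o(d)$ and $r\lambda=O(d^{5/6})$. Also $r\delta=o(1)$, because $\lambda^2/m\ge d^{1/6}$. Moreover,
\[
-\ln q^r\;\longrightarrow\;\frac{1-\mu}{\mu+\epsilon/2}\;<\;\frac{1-\mu}{\mu}=\frac1\rho=\ln\rho,
\]
where the last equality is the definition of $\rho$. So $q^r\ge1/\rho$ for large $d$. Using $(\rho-\mu)/\rho=\mu$ and $\rho<2$, we find for large $d$ that
\[
q^r(k-j_0)-r\lambda\ge\Bigl(\mu+\frac\epsilon\rho\Bigr)d-o(d)\ge M+1
\]
and
\[
q^r(M-j_0)-r\delta\ge\frac{\epsilon d}{2\rho}-o(d)\ge\frac{\epsilon d}4\ge\frac{\epsilon M}4.
\]
Choose $d_0$ so that all our estimates hold for $d\ge d_0$. Then Claim~\ref{clm:dual} and~\eqref{eq:iterated} give
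\[
\E W\le\E D_d(M+1)\le\Bigl(1-\frac\epsilon4\Bigr)MT.
\]
By~\eqref{eq:W}, we conclude that $\E|f_i|\le2+(1-\frac\epsilon4)T=T$. So Property~\ref{prop:cost} holds for every $i$, and there is a recoloring sequence from $\varphi$ to $\psi$ of length at most $Tn=8n/\epsilon$.
\end{proof}

\end{document}
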